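# Asymptotic Law for the Duration of Complete Synchronization of Two Coupled Identical Chaotic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**—The time of complete synchronization of one-way coupled van der Pol–Duffing oscillators is studied analytically for a fixed chaotic drive. We prove that, at a small synchronization threshold, the initial state of the response enters this time only through a smooth amplitude with one or two components. The distribution of times at a fixed initial phase is narrow if the corresponding short section of the attractor misses the zero set of this amplitude. If the section crosses that set, the distribution has an explicit form, and its width depends only on the largest conditional Lyapunov exponent. The spread of times stays bounded as the threshold tends to zero, and certain distant states synchronize within a fraction of one period.

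How long two chaotic oscillators take to become synchronous is a basic question about their interaction, and it matters for communication with chaotic signals [1, 2]. Analytical estimates of this time have been derived from the equations for small deviations, both for pairs of oscillators [3, 4] and for networks [5, 6]. Long-time tails of its distribution have been described for systems with chaotic saddles or a mixed phase space [7, 8]. The customary estimate is $\lambda^{-1}\ln(D/\delta)$, where $D$ is the initial distance, $\delta$ is the threshold, and $-\lambda$ is the largest conditional Lyapunov exponent. For a chaotic drive, it is justified only up to an error $o(\ln(1/\delta))$, which may exceed the entire effect of the initial conditions.

This effect was examined numerically by Koronovskii, Hramov, and Khromova for periodic [9] and chaotic [10] oscillators. For one state of a chaotic drive, they found that the phase and attractor band of the response almost determine the synchronization time. The exception was the case of close phases in like bands, where the times were widely scattered. They offered a qualitative explanation, but no expression for the distributions.

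The aim of this study is to derive the dependence on the initial state, the condition for scatter, and the shape and width of the distributions, without assuming that the initial deviation is small. The amplitude used below is a counterpart of the isostable coordinate of an equilibrium or a cycle [11, 12]. It corresponds to the slowest component of a nonstationary normal form [13]. We construct it directly, and our contribution is the resulting laws for the synchronization time.

We consider the model of [10], with time $t$ counted from the coupling onset:

$$\dot x=-\nu(x^3-\alpha x-y),\quad \dot y=x-y-z,\quad \dot z=\beta y, \tag{1}$$

$$\dot u=-\nu(u^3-\alpha u-v)+\nu\varepsilon(x-u),\quad \dot v=u-v-w,\quad \dot w=\beta v. \tag{2}$$

The parameters are restricted only by

$$\varepsilon\ge 1+\alpha,\qquad \nu>6,\qquad 1\le\beta<(\nu-3)^2 .$$

These conditions admit the values $\alpha=0.35$, $\beta=300$, $\nu=100$, $\varepsilon=1.35$ used in [10].

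The initial state $X$ of the drive is fixed. It may be almost any point with respect to any ergodic invariant probability measure of (1) with compact support, such as a natural measure of the chaotic attractor. The initial state $U\in\mathbb R^3$ of the response is arbitrary. The error $\mathbf e(t,U)=(p,q,r)=(u-x,v-y,w-z)$ obeys the exact equations

$$\dot p=-\nu(kp-q),\quad \dot q=p-q-r,\quad \dot r=\beta q, \tag{3}$$

where $k=\varepsilon-\alpha+x^2+xu+u^2\ge1$. For any continuous decaying signal $f$, put

$$T[f]=\inf\{t\ge0:\ |f(t')|\le\delta\ \text{ for all } t'\ge t\}.$$

The synchronization time is $T_s(U)=T[\mathbf e(\cdot,U)]$. For $\delta=5\times10^{-3}$, this is the criterion of [10].

Let $\Phi(t)$, with $\Phi(0)=I$, be the fundamental matrix of the linearized system, that is, of (3) with $k=\varepsilon-\alpha+3x^2$. Denote its largest Lyapunov exponent by $-\lambda$, the multiplicity of this exponent by $d$, and the next exponent by $-\lambda'$. Let $P$ project onto the $d$-dimensional Oseledets subspace $E$ of $-\lambda$ along the other Oseledets subspaces. We show below that $\lambda>0$ and $d\le2$, and we fix $\kappa$ with $0<\kappa<\min(\lambda,\lambda'-\lambda)$.

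Since the error decays irregularly, $T_s$ can change by jumps as $\delta$ varies. Some results are therefore stated for the average $\langle\cdot\rangle$ over $\ln\delta$, taken uniformly in the range $\Delta^2\le\delta\le\Delta$ with $\Delta\to0$. No averaging over the drive is involved. For an ensemble of response states, $Q_j=\inf\{t:\operatorname{Prob}(T_s\le t)\ge j\}$ denotes the quantile of order $j\in(0,1)$.

The first result describes the dependence on the initial state.

**Theorem 1.** *We have $0<\lambda\le1/2$ and $d\in\{1,2\}$. The amplitude*

$$\Psi(U)=\lim_{t\to\infty}P\,\Phi^{-1}(t)\,\mathbf e(t,U)\in E \tag{4}$$

*exists for all $U$. It is continuously differentiable and has rank $d$ everywhere, with $\Psi(X)=0$ and $D\Psi(X)=P$. Hence $\Sigma=\{\Psi=0\}$ is a smooth surface ($d=1$) or curve ($d=2$). For $U\notin\Sigma$ and all sufficiently small $\delta$,*

$$T[(1-\delta^\gamma)\Phi\Psi(U)]\le T_s(U)\le T[(1+\delta^\gamma)\Phi\Psi(U)],\qquad \gamma=\frac{\kappa}{4\lambda}. \tag{5}$$

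*Moreover, with $n=\Psi(U)/|\Psi(U)|$,*

$$\langle T_s(U)\rangle=\langle T[\Phi n]\rangle+\frac1\lambda\ln|\Psi(U)|+o(1). \tag{6}$$

*If $d=1$, the first term in (6) does not depend on $U$. In this case, for any bounded ensemble in which $|\Psi|$ has positive quantiles $\psi_i$ and $\psi_j$,*

$$\langle Q_j-Q_i\rangle\to\frac1\lambda\ln\frac{\psi_j}{\psi_i}. \tag{7}$$

The whole nonlinear stage of the process, including any switching between bands, is contained in $\Psi$. The error in (6) tends to zero, although $T_s$ itself diverges. Formula (7) also applies to fractal ensembles.

For $d=1$, formula (6) gives the form of the phase dependence. Consider a smooth curve $U(\varphi_s)$, parametrized by the response phase, that crosses $\Sigma$ transversally at $X$ when $\varphi_s$ equals the drive phase $\varphi_m$. Near this phase, the second term in (6) is $\lambda^{-1}\ln|\varphi_s-\varphi_m|+O(1)$. Since $\Psi$ changes sign there, a closed curve must contain a second zero of $\Psi$, and so a second dip of $T_s$. A sharp minimum at a nonzero phase difference was seen numerically for periodic oscillators in [9].

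The states having a given phase in a thin band form a short section of the attractor. We model it by a piece of a fixed $C^2$ curve with center $U_0$, unit tangent $m$ at $U_0$, and arc length coordinate $\rho s$, where $|s|\le1$. The section is taken to be small, but much larger than the threshold: $\rho=\Delta^\sigma$ with any fixed $0<\sigma<\kappa/(2\lambda)$. Put $\xi=D\Psi(U_0)m$.

**Theorem 2.** *The following statements hold for both values of $d$.*

*(a) If $U_0\notin\Sigma$, the full width $R=\sup T_s-\inf T_s$ over the section satisfies $\langle R\rangle\le\rho^{1-o(1)}$. For $d=1$, more precisely,*

$$\langle R\rangle=\frac{2\rho\,|\xi|}{\lambda\,|\Psi(U_0)|}+o(\rho). \tag{8}$$

*(b) Let $U_0\in\Sigma$, let the section not be tangent to $\Sigma$ (that is, $\xi\ne0$), and let $s$ be uniformly distributed. Then, uniformly in $t\ge0$ and $\delta\in[\Delta^2,\Delta]$,*

$$\operatorname{Prob}(T_s\le t)=\min\Big\{1,\frac{\delta}{\rho M(t)}\Big\}+o(1),\qquad M(t)=\sup_{t'\ge t}|\Phi(t')\xi|. \tag{9}$$

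*In addition,*

$$\langle Q_j-Q_i\rangle\to\frac1\lambda\ln\frac ji. \tag{10}$$

Case (a) gives nearly $\delta$-shaped distributions and case (b) gives scatter, which are the two patterns reported in [10]. Equal phases in like bands are special because that section contains $X\in\Sigma$. However, any other crossing of $\Sigma$ has the same effect, whatever its phase and band.

The quantiles (10) are those of an exponential law with a sharp right edge and a tail toward *short* times, in contrast to the tails in [7, 8]. The mean interquartile width tends to $\lambda^{-1}\ln3\ge2\ln3$, even though the section shrinks to a point. At $\beta=300$, this exceeds six periods $2\pi/\sqrt\beta$ of the tank circuit. The scatter comes from the logarithm of a random amplitude close to zero, as in the passage times from an unstable state [14].

The last result concerns extended ensembles and exceptional states.

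**Theorem 3.** *(a) Let $U$ have a bounded density with compact support. Put $T_*=T[N]$, where $N(t)$ is the norm of $\Phi(t)$ restricted to $E$. There are constants $C,c>0$ such that $T_s\le T_*+C$ for all small $\delta$, and*

$$\limsup_{\delta\to0}\operatorname{Prob}(T_s\le T_*-a)\le Ce^{-ca}\quad\text{for all } a>0 .$$

*(b) For every bounded drive trajectory and every $D>0$, there are two states with $|U-X|=D$, one with $u>x$ and one with $u<x$, for which*

$$|\mathbf e(t,U)|\le\sqrt2\,|U-X|\,e^{-(\nu-2)t}\quad\text{for all } t\ge0. \tag{11}$$

*If two cycles of (1) have a nonzero linking number, (11) also holds for some $X$ on the first cycle and some $U$ on the second.*

Part (b) involves no limit. With the parameters and threshold of [10], it gives $T_s<0.07$, less than a fifth of a period, for such states at distances up to $D=3$.

These results are proved as follows. Below, $U$ ranges over an arbitrary fixed ball containing $X$, and $\eta>0$ is arbitrarily small. Constants may depend on this ball, on $\eta$, and on the drive, but not on time, $\delta$, or $\Delta$.

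*Uniform decay.* We use a Lyapunov function, as is customary for such circuits [2, 15]. Put $\zeta=q-p$, $g=k-1\ge0$, $V_0=(\beta/\nu)p^2+\beta q^2+r^2$, and $H=(q/2-p)r$. Equations (3) give

$$\dot V_0=-2\beta(\zeta^2+gp^2),$$

$$\dot H=-\tfrac12(\beta q^2+r^2)+\beta\zeta q-(\nu+\tfrac12)\zeta r+\nu gpr .$$

The first identity bounds $\mathbf e$, and hence $g$. Young's inequality then yields

$$\dot H\le-\tfrac14(\beta q^2+r^2)+C(\zeta^2+gp^2).$$

For small $a>0$, the form $V=V_0+aH$ is positive definite, and

$$\dot V\le-\beta\zeta^2-\tfrac a4(\beta q^2+r^2)\le-2cV$$

with some $c>0$. Therefore

$$|\mathbf e(t)|\le Ce^{-c(t-t')}|\mathbf e(t')|,\qquad t\ge t'\ge0. \tag{12}$$

The same argument applies to the linearized system, so $\lambda>0$.

*Proof of Theorem 3(b).* Put $Y=(q^2+r^2/\beta)^{1/2}$ and consider the cone $K=\{|p|\ge(\nu-3)Y\}$. From (3),

$$\frac{d|p|}{dt}\le-\nu(|p|-Y),\qquad \dot Y\ge-|p|-Y.$$

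At nonzero boundary points of $K$, the derivative of $|p|-(\nu-3)Y$ is therefore at most

$$[-\nu(\nu-4)+(\nu-3)(\nu-2)]\,Y=(6-\nu)Y<0.$$

Thus, a nonzero solution can leave $K$ but cannot enter it. Inside $K$, the sign of $p$ is constant, $|\mathbf e|^2\le p^2+\beta Y^2\le2p^2$, and

$$\frac{d|p|}{dt}\le-\frac{\nu(\nu-4)}{\nu-3}|p|\le-(\nu-2)|p|.$$

Any solution that stays in $K$ consequently satisfies (11).

Let $S$ be the sphere $|U-X|=D$, or the torus of pairs $(X,U)$ on the two cycles. The map $\mathbf e(0)/|\mathbf e(0)|$ from $S$ to the unit sphere has nonzero degree. This degree is one in the first case and, up to sign, the Gauss linking number in the second.

By uniqueness of solutions, $\mathbf e(t)$ never vanishes. The map $\mathbf e(t)/|\mathbf e(t)|$ therefore has the same degree and is onto. Hence the points of $S$ for which $\mathbf e(t)$ lies in a chosen half of $K$ ($p>0$ or $p<0$) form a nonempty compact set. These sets decrease with $t$, so they have a common point. This proves part (b).

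*Bounds on $\lambda$ and $d$.* By the same argument, the linearized system has a nonzero solution that stays in $K$. Along it, $|r/p|\le\sqrt\beta/(\nu-3)<1$, and the ratio $\chi=q/p$ satisfies $|\chi|\le1/(\nu-3)$ and

$$\dot\chi=1-r/p+\chi\,[\nu(k-\chi)-1].$$

The bracket is positive. If $\chi$ were ever nonnegative, it would grow without bound, which is impossible. Hence $\chi<0$ and $\dot p/p=-\nu k+\nu\chi<-\nu k$.

One Lyapunov exponent is thus at most $-\nu\bar k$, where $\bar k\ge1$ is the time average of $k$. The three exponents sum to the mean trace $-\nu\bar k-1$ [16], so the other two sum to at least $-1$. It follows that $\lambda\le1/2$ and $d\le2$.

*Construction of the amplitude.* By the multiplicative ergodic theorem [16], the Oseledets projection $P_i$ with exponent $\Lambda_i$ satisfies $\|\Phi(t)P_i\|=e^{\Lambda_it+o(t)}$ and $\|P_i\Phi^{-1}(t)\|=e^{-\Lambda_it+o(t)}$. Consequently,

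$$\begin{aligned}\|\Phi(t)P\Phi^{-1}(\tau)\|&\le Ce^{-\lambda(t-\tau)+\eta(t+\tau)},&& t,\tau\ge0,\\ \|\Phi(t)(I-P)\Phi^{-1}(\tau)\|&\le Ce^{-\lambda'(t-\tau)+\eta(t+\tau)},&& t\ge\tau\ge0.\end{aligned} \tag{13}$$

In particular, for unit vectors $n\in E$,

$$C^{-1}e^{-(\lambda+\eta)t}\le|\Phi(t)n|\le Ce^{-(\lambda-\eta)t}. \tag{14}$$

The matrix $J(t)=\partial\mathbf e/\partial U$ obeys the linearized system perturbed by a matrix $B(t)$, whose only nonzero entry is $B_{11}=-3\nu(u^2-x^2)$. Let $J(t,\tau)=J(t)J^{-1}(\tau)$. Since $\|B\|\le C|\mathbf e|$, estimate (12) gives $\int_0^\infty e^{2\eta t}\|B\|\,dt\le C$ for $2\eta<c$. Variation of constants, (13), and Gronwall's inequality yield

$$\|J(t,\tau)\|\le Ce^{-\lambda(t-\tau)+\eta(t+\tau)},\qquad t\ge\tau\ge0. \tag{15}$$

Integrating $J(t)$ along the segment from $U'$ to $U$, we obtain

$$|\mathbf e(t,U)-\mathbf e(t,U')|\le C|U-U'|e^{-(\lambda-\eta)t}. \tag{16}$$

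As $\mathbf e(t,X)=0$, it follows that $\|B\|\le Ce^{-(\lambda-\eta)t}$ and $\|BJ\|\le Ce^{-2(\lambda-\eta)t}$. The matrix $P\Phi^{-1}(t)J(t)$ therefore converges, uniformly in $U$, to

$$G=P+\int_0^\infty P\Phi^{-1}BJ\,d\tau .$$

This proves that the limit (4) exists and is continuously differentiable, with $D\Psi=G$. At $U=X$, we have $B=0$ and $G=P$.

To find the rank, apply variation of constants from a time $t_0$:

$$GJ^{-1}(t_0)\Phi(t_0)P=P+\int_{t_0}^\infty P\Phi^{-1}(\tau)B(\tau)J(\tau,t_0)\Phi(t_0)P\,d\tau .$$

By (13) and (15), the integral is $O(e^{-(\lambda-5\eta)t_0})$. For large $t_0$, the right-hand side has rank $d$, and so does $G$.

Finally,

$$J(t)-\Phi(t)G=\Phi(t)(I-P)\Big[I+\int_0^t\Phi^{-1}BJ\,d\tau\Big]-\Phi(t)\int_t^\infty P\Phi^{-1}BJ\,d\tau .$$

By (13), the right-hand side is $O\big((1+t)e^{-[\min(\lambda',2\lambda)-4\eta]t}\big)$. Hence

$$\|J(t)-\Phi(t)D\Psi(U)\|\le Ce^{-(\lambda+\kappa)t}, \tag{17}$$

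and integration along a segment gives

$$\big|\mathbf e(t,U)-\mathbf e(t,U')-\Phi(t)[\Psi(U)-\Psi(U')]\big|\le C|U-U'|e^{-(\lambda+\kappa)t}. \tag{18}$$

*Comparison of times.* Put $L=\ln(1/\Delta)$, $\ell=\ln(1/\delta)$, and $W=[L/(2\lambda),\,3L/\lambda]$. We call $f$ a reference signal if, for some fixed $\omega\in[0,1/2)$, the function $\Delta^{-\omega}|f(t)|$ obeys the bounds (14) for $t\ge L/(2\lambda)$. For such a signal,

$$T[hf]=(\ell-\omega L)/\lambda+o(L),$$

uniformly for $h$ in a compact subset of $(0,\infty)$ and $\ell$ within a bounded distance of $[L,2L]$. This time lies in the interior of $W$. Beyond $W$, we have $|\mathbf e|<\delta$ by (16). The definition of $T$ now shows that

$$\begin{aligned}|\mathbf e|\le h|f|\ \text{ on } W\quad&\Longrightarrow\quad T_s\le T[hf],\\ |\mathbf e|\ge h|f|\ \text{ on } W\quad&\Longrightarrow\quad T_s\ge T[hf].\end{aligned} \tag{19}$$

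Next, write $F(\ell)=T[hf]$ and $a=\ln(h'/h)$. Multiplying a signal by $e^a$ is equivalent to dividing the threshold by $e^a$, so $T[h'f]=F(\ell+a)$. Therefore

$$\langle T[h'f]-T[hf]\rangle=\frac1L\int_0^a[F(2L+b)-F(L+b)]\,db=\Big(\frac1\lambda+o(1)\Big)\ln\frac{h'}h. \tag{20}$$

The fluctuations of the drive cancel in this identity, which is why no mixing assumption is needed.

*End of the proof of Theorem 1.* For $U\notin\Sigma$, take $f=\Phi\Psi(U)$. Estimates (14) and (18), with $U'=X$, give

$$|\mathbf e-f|\le Ce^{-(\kappa-\eta)t}|f|\le\Delta^\gamma|f|\quad\text{on } W.$$

Now (19) with $\Delta=\delta$ gives (5). Together with (20), applied to the signal $\Phi n$, (19) also gives (6).

For $d=1$, take $f=\Phi n$ with a fixed unit vector $n\in E$, and fix a small $\theta>0$. When $\Delta$ is small, (18) gives

$$(|\Psi|-\theta)|f|\le|\mathbf e|\le(|\Psi|+\theta)|f|\quad\text{on } W \tag{21}$$

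for the whole ensemble. The event $|\Psi|\le\psi_j$ has probability at least $j$, and the event $|\Psi|<\psi_j-\theta$ has probability less than $j$. By (19),

$$T[(\psi_j-2\theta)f]\le Q_j\le T[(\psi_j+\theta)f].$$

Applying (20) and then letting $\theta\to0$, we obtain (7).

*Proof of Theorem 2.* In case (a), $f=\mathbf e(\cdot,U_0)$ is a reference signal by (18). Estimate (16) gives

$$|\mathbf e-f|\le C\rho e^{2\eta t}|f|\le C\rho\Delta^{-6\eta/\lambda}|f|\quad\text{on } W.$$

Since $\eta$ is arbitrary, (19) and (20) imply $\langle R\rangle\le\rho^{1-o(1)}$.

If $d=1$, write $\Psi(U)=(1+b)\Psi(U_0)$. The extreme values of $b$ on the section are $\pm\rho|\xi|/|\Psi(U_0)|+o(\rho)$. Applying (18) to the pairs $(U,U_0)$ and $(U_0,X)$, we find $|\mathbf e-(1+b)f|=o(\rho)|f|$ on $W$. Then (19) and (20) give (8).

In case (b), we need a second-order estimate. With subscripts denoting initial states,

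$$J_U(t)-J_{U'}(t)=\int_0^tJ_U(t,\tau)\,[B_U(\tau)-B_{U'}(\tau)]\,J_{U'}(\tau)\,d\tau .$$

Since $\|B_U-B_{U'}\|\le C|\mathbf e(\tau,U)-\mathbf e(\tau,U')|$, estimates (15) and (16) bound this integral by $C|U-U'|e^{-(\lambda-\eta)t}$. Hence, on the section,

$$\mathbf e(t,U)=\mathbf e(t,U_0)+\rho sJ_{U_0}(t)m+O(\rho^2e^{-(\lambda-\eta)t}).$$

Take the reference signal $f=\rho\Phi\xi$, for which $\omega=\sigma<1/2$. Using $\Psi(U_0)=0$ together with (14), (17), and (18), we obtain on $W$

$$\frac{|\mathbf e-sf|}{|f|}\le C\big(\rho^{-1}e^{-(\kappa-\eta)t}+\rho e^{2\eta t}\big)\le C\big(\Delta^{(\kappa-\eta)/(2\lambda)-\sigma}+\Delta^{\sigma-6\eta/\lambda}\big).$$

For small $\eta$, the right-hand side tends to zero. Thus, (21) holds with $|s|$ in place of $|\Psi|$. The quantile of $|s|$ of order $j$ equals $j$, so the argument used for (7) proves (10).

Furthermore, for $|s|\ge2\theta$, relations (19) give

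$$T[(|s|-\theta)f]\le T_s\le T[(|s|+\theta)f].$$

The inequality $T[hf]\le t$ is equivalent to $h\rho M(t)\le\delta$. The probability in (9) therefore differs from the stated minimum by at most $3\theta$. As $\theta$ is arbitrary, (9) follows.

*Proof of Theorem 3(a).* For $\delta<1$, we have $N(T_*)=\delta$. Let $n_*\in E$ be a unit vector at which this norm is attained. The singular value decomposition gives

$$\delta|n_*\cdot\Psi|\le|\Phi(T_*)\Psi|\le\delta|\Psi|.$$

By (14) and (18), $\mathbf e(T_*)=\Phi(T_*)\Psi+o(\delta)$. Hence $|\mathbf e(T_*)|\le C\delta$, and (12) gives $T_s\le T_*+C$.

If $T_s\le T_*-a$, then (12) gives $|\mathbf e(T_*)|\le C\delta e^{-ca}$, so $|n_*\cdot\Psi|\le Ce^{-ca}+o(1)$. Because $\Psi$ has rank $d$, the support of the ensemble is covered by finitely many charts in which $\Psi$ is a coordinate projection. Consequently, $\Psi(U)$ has a bounded density with compact support in $E$. The probability of the last inequality is then at most $Ce^{-ca}+o(1)$, uniformly in $n_*$. This completes the proofs.

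Apart from the bounds on $\lambda$ and $d$, the proofs of Theorems 1 and 2 use only smoothness, (13), and exponential decay of the error. They therefore apply to any pair of identical finite-dimensional $C^2$ systems with linear one-way coupling and $\lambda>0$. The states $U$ may then range over any convex neighborhood of $X$ in which the error decays exponentially, uniformly on compact sets. If all the exponents coincide, one puts $\lambda'=2\lambda$.

Except for (11), the laws obtained for $T_s$ are asymptotic. We have not evaluated $\lambda$, $d$, or $\Psi$ for the attractor of [10], nor the size of the remainders at the threshold used there.

Thus, for a fixed chaotic drive and a small threshold, the duration of complete synchronization is governed by the amplitude $\Psi$ of the initial state of the response. Phase and band determine this duration when they confine the state to a short section away from the zero set of $\Psi$. A section crossing that set gives the distribution (9), whose mean interquartile width is $\lambda^{-1}\ln3$. The initial distance alone does not determine the duration, since at every distance there are states whose error decays at a rate of at least $\nu-2$, whereas the typical rate does not exceed $1/2$.
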